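\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Cc}{\mathbb C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ahom}{A^{\mathrm{hom}}}
\newcommand{\hs}{\widehat\sigma_\eps}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
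\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Global Lipschitz Estimate\\
for Elasticity with Periodic Rigid Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Du proved that the displacement of an elastic body with
$\eps$-periodic rigid inclusions, loaded by a H\"older continuous traction,
is Lipschitz uniformly in $\eps$. We give a short proof that uses no excess
decay, no iteration over scales and no local comparison problem. The
difference between the displacement and its homogenized limit solves a
constant-coefficient system whose source is weakly small compared with the
largest local average of the gradient. One application of Caccioppoli's
inequality then bounds that average by a small multiple of itself plus the
data. Interior and boundary points are treated together, and it suffices that
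the body be $C^{1,1}$ and the inclusions $C^{1,\alpha}$. The same two-scale
lemma gives the $O(\eps^{1/2})$ error estimate in $H^1$ on Lipschitz domains,
and qualitative homogenization follows by density.
\end{abstract}

\section{Introduction}

\subsection{The geometry and the traction problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain,
and put $Y=[-1/2,1/2)^d$. The reference inclusion is a connected
$C^{1,\alpha}$ domain $D\subset Y$ with $\dist(D,\partial Y)>\delta_0>0$.
For $0<\eps\le1$ and $k\in\Z^d$, set
\[
 Y_\eps^k=\eps(k+Y),\qquad D_\eps^k=\eps(k+D),\qquad
 J_\eps=\{k:Y_\eps^k\subset\Omega\},\qquad
 D_\eps=\bigcup_{k\in J_\eps}D_\eps^k .
\]
We write $\Sy$ for the symmetric $d\times d$ matrices,
$(\nabla v)_{ij}=\partial_jv_i$, and $e(v)=\sym\nabla v$. The Lam\'e tensor
$\Cc E=\lambda(\tr E)\mathrm I+2\mu E$, with $\mu>0$ and $d\lambda+2\mu>0$,
is symmetric and positive definite on $\Sy$. Let $\calR$ be the space of
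rigid motions $x\mapsto a+Bx$, $B^T=-B$, and define
\begin{align*}
 H^1_\calR&=\Big\{v\in H^1(\Omega;\R^d):
   \int_{\partial\Omega}v\cdot q=0\text{ for all }q\in\calR\Big\},\\
 \widetilde V_\eps&=\{v\in H^1(\Omega;\R^d):e(v)=0\text{ in }D_\eps\},
 \qquad V_\eps=\widetilde V_\eps\cap H^1_\calR .
\end{align*}
Then $H^1(\Omega;\R^d)=H^1_\calR\oplus\calR$. The tractions in
$H^{-1/2}(\partial\Omega;\R^d)$ and $L^2(\partial\Omega;\R^d)$ that
annihilate $\calR$ form the spaces $H^{-1/2}_\calR(\partial\Omega)$ and
$L^2_\calR(\partial\Omega)$.

We abbreviate $\norm v_U=\norm v_{L^2(U)}$ and $\norm v=\norm v_\Omega$.
Korn's inequalities \cite[Chapter~I]{OSY} read
\begin{equation}\label{korn}
 \norm v_{H^1}\le C(\norm{e(v)}+\norm v)\quad(v\in H^1(\Omega;\R^d)),
 \qquad
 \norm v_{H^1}\le C\norm{e(v)}\quad(v\in H^1_\calR).
\end{equation}
Hence for every $g\in H^{-1/2}_\calR(\partial\Omega)$ there is a unique
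$u_\eps\in V_\eps$ such that
\begin{equation}\label{micro}
 \int_\Omega\Cc e(u_\eps):e(\varphi)=\pair g\varphi
 \qquad\text{for all }\varphi\in\widetilde V_\eps ,
\end{equation}
and $\norm{u_\eps}_{H^1}\le C\norm g_{H^{-1/2}}$. This is the displacement
under the pure traction $g$. Throughout, constants $C$ are independent of
$\eps$ and $g$, and of all points and radii.

\subsection{Background}

Uniform Lipschitz estimates in periodic homogenization go back to the
compactness method of Avellaneda and Lin \cite{AL}, which Kenig, Lin and Shen
\cite{KLS} extended to Neumann problems. A second method, due to Armstrong and
Smart \cite{AS}, feeds a local convergence rate into a Campanato iteration. It
was carried to the boundary in \cite{ASh} and to elasticity in \cite{Shen17}.
Both methods improve an affine approximation of the solution from one scale to
the next.

For rigid inclusions, qualitative homogenization is treated in
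\cite[Chapter~3]{JKO}. Large-scale interior estimates are due to Shen
\cite{Shen21} and to Duerinckx and Gloria \cite{DG}. Fu and Jing \cite{FJ}
obtained global estimates for high-contrast Dirichlet problems, and Wang
\cite{Wang} for the traction problem with incompressible inclusions.

The closest work is that of Liu and Du \cite{LD}, whose main theorems we
reprove. They follow the second method. They construct local Neumann
approximations on domains that cut through cells, and then run one Campanato
iteration in the interior and another at the boundary.

\subsection{Main results}

For $E\in\Sy$, the corrector $\chi_E\in H^1(\T^d;\R^d)$ is the mean-zero
field whose corrected strain $P_E=E+e(\chi_E)$ satisfies
\begin{equation}\label{cell}
 P_E=0\text{ in }D,\qquad
 \int_Y\Cc P_E:e(\varphi)=0\quad
 \text{if }\varphi\in H^1(\T^d;\R^d),\ e(\varphi)=0\text{ in }D .
\end{equation}
The effective tensor is given by $\Ahom E:F=\int_Y\Cc P_E:P_F$, and the
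homogenized problem is to find $u_0\in H^1_\calR$ with
\begin{equation}\label{hom}
 \int_\Omega\Ahom e(u_0):e(\varphi)=\pair g\varphi
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}

\begin{theorem}\label{thm:hom}
For $g\in H^{-1/2}_\calR(\partial\Omega)$, problem \eqref{hom} has a unique
solution. As $\eps\to0$, $u_\eps$ converges to $u_0$ strongly in
$L^2(\Omega)$ and weakly in $H^1(\Omega)$.
\end{theorem}

Let $\calO_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Choose
$\eta_\eps\in C_c^\infty(\Omega;[0,1])$ equal to $0$ in $\calO_{(d+1)\eps}$
and to $1$ in $\Omega\setminus\calO_{(d+2)\eps}$, with
$|\nabla\eta_\eps|\le C/\eps$. Let $S_\eps$ be convolution with
$\eps^{-d}\xi(\cdot/\eps)$, for a fixed nonnegative
$\xi\in C_c^\infty(B_{1/2})$ of integral one. If $h_E(y)$ is periodic in $y$
and linear in $E$, and $\Phi$ is an $\Sy$-valued field, we write
$(h^\eps\Phi)(x)=h_{\Phi(x)}(x/\eps)$.

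\begin{theorem}\label{thm:rate}
For $g\in L^2_\calR(\partial\Omega)$,
\[
 \norm{u_\eps-u_0-\eps\chi^\eps S_\eps(\eta_\eps e(u_0))}_{H^1(\Omega)}
 \le C\eps^{1/2}\norm g_{L^2(\partial\Omega)} .
\]
\end{theorem}

\begin{theorem}\label{thm:lip}
Suppose that $\partial\Omega\in C^{1,1}$ and $0<\sigma<1$. For
$g\in C^{0,\sigma}(\partial\Omega;\R^d)\cap H^{-1/2}_\calR(\partial\Omega)$,
\[
 \norm{\nabla u_\eps}_{L^\infty(\Omega)}
 \le C\norm g_{C^{0,\sigma}(\partial\Omega)}\qquad(0<\eps\le1).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1, 1.2 and~1.4 of \cite{LD}, whose
corrector $\chi_i^\alpha$ is $\chi_E$ with $E=\sym(e^\alpha\otimes e^i)$. The
Lipschitz estimate is stated there for
$\partial\Omega,\partial D\in C^{2,\beta}$ and $\sigma<\beta$. Our argument is
global. It neither uses nor reproves the local estimates through which
\cite{LD} reaches that theorem.
\end{remark}

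\subsection{Contribution of this paper}

The simplification lies in the proof of Theorem~\ref{thm:lip}. We compare
$u_\eps$ with the single function $u_0$ and close the estimate by absorption
at a single scale. No auxiliary domain is introduced, so cut cells never
arise. There is no excess functional, no one-step improvement and no control
of slopes across scales. We also need no cutoffs adapted to the inclusions,
no boundary correctors and no pointwise bounds for $\chi$.

Several ingredients are borrowed. The rigidification of test functions and
the extension of stresses into the inclusions are those of \cite{DG,LD}. The
smoothed expansion and its error estimate follow \cite{Shen17,LD}. The field
$\Xi$ below is, up to sign, the homogenization commutator of Duerinckx,
Gloria and Otto \cite{DGO}, who use it to represent the homogenization error.
We estimate it with the oscillating test functions of Murat and Tartar
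\cite{MT} and the usual duality argument for $L^2$ errors (see \cite{Sus}).
Splitting a source over dyadic annuli is a device used by Fischer and Raithel
\cite{FR,Ra} to construct half-space correctors. Absorbing a global seminorm
is familiar from Schauder theory (see \cite{Si}). We have not seen these tools
combined to replace the iteration.

All statements about the heterogeneous problem are proved below. Apart from
Korn's inequalities and standard facts on Sobolev spaces, we quote only
estimates for constant-coefficient systems, namely \eqref{nt}, the interior
$H^2$ estimate, and (a)--(c) in Section~\ref{sec:classical}.

\subsection{Outline of the proof}

Let $M$ be the largest quadratic mean of $\nabla u_\eps$ over balls of radius
$r=K\eps$, and let $L=\norm{\nabla u_0}_{L^\infty}$. The function
$w=u_\eps-u_0$ solves the homogenized traction problem with a source
$\diver\Xi$. At each scale $\rho\ge r$, the field $\Xi$ has size
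$(\eps/\rho)^{1/2}M$ in a weak norm. These sizes are summable over dyadic
$\rho$, so the mean oscillation of $w$ on a ball of radius $2r$ is at most
$CK^{-1/2}rM$. Caccioppoli's inequality gives
\[
 M^2\le C(M+L)(K^{-1/2}M+L),
\]
and $M\le CL$ follows once $K$ is a large constant. Below the scale $\eps$,
the classical Schauder estimates apply.

\subsection{Organization}

Section~\ref{sec:hom} proves the two-scale lemma and Theorems~\ref{thm:hom}
and~\ref{thm:rate}. Section~\ref{sec:comp} contains the oscillation estimate
and the Caccioppoli inequality. Section~\ref{sec:lip} proves
Theorem~\ref{thm:lip}.

\section{Quantitative and qualitative homogenization}\label{sec:hom}

\subsection{The cell problem and the extended stresses}

The rigidity constraint is handled by one operator and its adjoint.

\begin{lemma}\label{lem:T}
There is a bounded linear map $T$ from $L^2(Y;\Sy)$ to the $H^1$ vector
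fields compactly supported in the interior of $Y$, such that $TF$ depends
only on $F|_D$, and $e(Te(v))=e(v)$ in $D$ for every $v\in H^1(Y;\R^d)$.
\end{lemma}

\begin{proof}
By Korn's inequality in $D$, the map $e$ is an isomorphism from the fields in
$H^1(D;\R^d)$ orthogonal to $\calR$ onto the closed subspace
$e(H^1(D;\R^d))$ of $L^2(D;\Sy)$. Project $F|_D$ orthogonally onto this
subspace and apply the inverse isomorphism. Then extend the result to
$H^1(Y;\R^d)$, and multiply by a cutoff that equals one on $D$.
\end{proof}

For $F\in L^2(\Omega;\Sy)$, put
$T_\eps F=\eps\,T[F(\eps(k+\cdot))](\cdot/\eps-k)$ in $Y_\eps^k$ for
$k\in J_\eps$, and $T_\eps F=0$ elsewhere. Then
$T_\eps F\in H^1_0(\Omega;\R^d)$, and
\begin{equation}\label{Teps}
 \norm{\nabla T_\eps F}_{Y_\eps^k}\le C\norm F_{D_\eps^k}\quad(k\in J_\eps),
 \qquad
 v-T_\eps e(v)\in\widetilde V_\eps\quad(v\in H^1(\Omega;\R^d)).
\end{equation}

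\begin{proposition}\label{prop:stress}
There is $\hs\in L^2(\Omega;\Sy)$ such that $\hs=\Cc e(u_\eps)$ outside
$D_\eps$, $\norm{\hs}_{Y_\eps^k}\le C\norm{e(u_\eps)}_{Y_\eps^k}$ for
$k\in J_\eps$, and
\begin{equation}\label{equil}
 \int_\Omega\hs:e(\varphi)=\pair g\varphi
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}
\end{proposition}

\begin{proof}
Define $\hs$ by the Riesz representation theorem, through
\[
 \int_\Omega\hs:F=\int_\Omega\Cc e(u_\eps):\big(F-e(T_\eps F)\big),
 \qquad F\in L^2(\Omega;\Sy).
\]
If $F$ vanishes in $D_\eps$, then $T_\eps F=0$, which gives the first claim.
If $F$ vanishes outside $Y_\eps^k$, so does $T_\eps F$, and \eqref{Teps}
gives the second. For the third, take $F=e(\varphi)$ and test \eqref{micro}
with $\varphi-T_\eps e(\varphi)$, which has the same trace as $\varphi$.
\end{proof}

\begin{proposition}\label{prop:cell}
Problem \eqref{cell} has a unique solution, and $\Ahom$ is symmetric and
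positive definite on $\Sy$. There are fields $\Sigma_E\in L^2(\T^d;\Sy)$ and
$\Psi_E\in H^1(\T^d;\R^{d\times d\times d})$, linear in $E$, such that
\begin{equation}\label{flux}
 \Sigma_E=\Cc P_E\text{ in }Y\setminus D,\qquad
 \partial_l(\Psi_E)_{ijl}=(\Sigma_E-\Ahom E)_{ij},\qquad
 (\Psi_E)_{ijl}=-(\Psi_E)_{ilj}.
\end{equation}
\end{proposition}

\begin{proof}
The mean-zero periodic fields $v$ with $E+e(v)=0$ in $D$ form a closed affine
space. It is nonempty, since it contains $-TE$ up to a constant. By Korn's
inequality on the torus, $\int_Y\Cc(E+e(v)):(E+e(v))$ has a unique minimizer
there, characterized by \eqref{cell}. Since $\int_YP_E=E$, Jensen's
inequality gives $\Ahom E:E\ge\Cc E:E$.

Define $\Sigma_E$ by $\int_Y\Sigma_E:F=\int_Y\Cc P_E:(F-e(TF))$ for
$F\in L^2(Y;\Sy)$. As in Proposition~\ref{prop:stress}, $\Sigma_E=\Cc P_E$
outside $D$, and $\int_Y\Sigma_E:e(\varphi)=0$ for all periodic $\varphi$.
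For $F\in\Sy$ we have $P_F=0$ in $D$, so
\[
 \int_Y\Sigma_E:F=\int_Y\Sigma_E:P_F=\int_Y\Cc P_E:P_F=\Ahom E:F .
\]
Thus $\Sigma_E-\Ahom E$ is divergence free and has mean zero. Let
$f\in H^2(\T^d;\Sy)$ be the mean-zero solution of
$\Delta f=\Sigma_E-\Ahom E$. Then $\partial_lf_{il}$ is harmonic, periodic
and of mean zero, so it vanishes. Take
$(\Psi_E)_{ijl}=\partial_lf_{ij}-\partial_jf_{il}$.
\end{proof}

By \eqref{korn} and the Lax--Milgram theorem, \eqref{hom} now has a unique
solution, and $\norm{u_0}_{H^1}\le C\norm g_{H^{-1/2}}$.

\subsection{The two-scale lemma}

For $h\in L^2(\T^d)$ and $v$ defined on $\R^d$, we have
\begin{equation}\label{smooth}
 \norm{h(\cdot/\eps)S_\eps v}_{\R^d}\le C\norm h_Y\norm v_{\R^d},
 \qquad
 \norm{v-S_\eps v}_{\R^d}\le\eps\norm{\nabla v}_{\R^d}.
\end{equation}
The first bound follows from $|S_\eps v|^2\le S_\eps(|v|^2)$ and Fubini's
theorem. The second follows from
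$\norm{v-v(\cdot-y)}_{\R^d}\le|y|\norm{\nabla v}_{\R^d}$.

For $H\in L^2(\Omega;\Sy)\cap H^1_{\rm loc}(\Omega;\Sy)$, set
\[
 \calE(H)=\norm H_{\calO_{(d+2)\eps}}
          +\eps\norm{\nabla H}_{\Omega\setminus\calO_{(d+1)\eps}} .
\]
We do not require $H$ to be a strain. This will allow us to multiply it by
cutoffs.

\begin{lemma}\label{lem:two}
Let $\Phi=S_\eps(\eta_\eps H)$. Then $\chi^\eps\Phi\in H^1_0(\Omega;\R^d)$,
and
\begin{equation}\label{phases}
 P^\eps\Phi=0\text{ in }D_\eps,\qquad
 \Sigma^\eps\Phi=\Cc P^\eps\Phi\text{ in }\Omega\setminus D_\eps .
\end{equation}
There are matrix fields $R_1,R_2$, supported within distance $\eps$ of
$\supp H$, such that $\norm{R_1}+\norm{R_2}\le C\calE(H)$ and
\begin{align}
 H+e(\eps\chi^\eps\Phi)&=P^\eps\Phi+R_1,\label{R1}\\
 \int_\Omega(\Ahom H-\Sigma^\eps\Phi):e(\varphi)&=\int_\Omega R_2:\nabla\varphi
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).\label{R2}
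\end{align}
\end{lemma}

\begin{proof}
The field $\Phi$ is smooth and vanishes in $\calO_{d\eps}$. Every cell that
meets $\supp\Phi$ is therefore contained in $\Omega$ and carries an inclusion.
This gives \eqref{phases}. Define
\[
 R_1=H-\Phi+\eps\sym\big((\chi^\eps\partial_l\Phi)\otimes e^l\big),\qquad
 (R_2)_{ij}=\big(\Ahom(H-\Phi)\big)_{ij}+\eps(\Psi^\eps\partial_l\Phi)_{ijl},
\]
where $e^l$ is the $l$th unit vector. Both fields have the stated support.
Since $\norm{(1-\eta_\eps)H}+\eps\norm{\nabla(\eta_\eps H)}\le C\calE(H)$,
their norms are bounded by \eqref{smooth}. Identity \eqref{R1} is the product
rule. For \eqref{R2}, put $G=\Psi^\eps\Phi$. By \eqref{flux},
\[
 (\Ahom H-\Sigma^\eps\Phi)_{ij}=(R_2)_{ij}-\eps\,\partial_lG_{ijl}.
\]
Now $G$ has compact support and is skew in $(j,l)$. Hence
$\int_\Omega\partial_lG_{ijl}\,\partial_j\varphi_i=0$ for smooth $\varphi$,
and by density for all $\varphi\in H^1$.
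\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Apply Lemma~\ref{lem:two} to $H=e(u_0)$, and let
$v=u_\eps-u_0-\eps\chi^\eps\Phi\in H^1_\calR$. By \eqref{R1},
$e(v)=e(u_\eps)-P^\eps\Phi-R_1$, which equals $-R_1$ in $D_\eps$. So
$\psi=T_\eps e(v)$ satisfies $\norm\psi_{H^1}\le C\calE(H)$, and
$\varphi=v-\psi$ belongs to $V_\eps$. As $e(\varphi)=0$ in $D_\eps$,
equations \eqref{micro}, \eqref{hom}, \eqref{phases} and \eqref{R2} give
\[
 \int_\Omega\Cc\big(e(u_\eps)-P^\eps\Phi\big):e(\varphi)
 =\int_\Omega(\Ahom H-\Sigma^\eps\Phi):e(\varphi)
 =\int_\Omega R_2:\nabla\varphi .
\]
Substituting $e(u_\eps)-P^\eps\Phi=e(\varphi)+e(\psi)+R_1$, we find
$\norm{e(\varphi)}^2\le C\calE(H)\norm{\nabla\varphi}$. By \eqref{korn},
$\norm v_{H^1}\le C\calE(H)$.

To bound $\calE(H)$ we use the solvability of the $L^2$ traction problem for
a constant elasticity tensor in a Lipschitz domain (\cite{DKV,Ver}; it is the
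constant-coefficient case of \cite[Theorem~1.1]{GSS}). It states that, for
some $\tilde u_0\in u_0+\calR$, the nontangential maximal function of the
gradient satisfies
\begin{equation}\label{nt}
 \norm{(\nabla\tilde u_0)^*}_{L^2(\partial\Omega)}
 \le C\norm g_{L^2(\partial\Omega)} .
\end{equation}
Hence $\norm{\nabla\tilde u_0}_{\calO_t}\le Ct^{1/2}\norm g_{L^2}$ for all
$t>0$. The interior $H^2$ estimate then gives
\[
 \norm{\nabla^2\tilde u_0}_{\calO_{2t}\setminus\calO_t}
 \le Ct^{-1}\norm{\nabla\tilde u_0}_{\calO_{3t}}\le Ct^{-1/2}\norm g_{L^2}.
\]
Summing over $t=2^j\eps$, $j\ge0$, we get
$\calE(H)\le C\eps^{1/2}\norm g_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By \eqref{smooth}, $\norm{\eps\chi^\eps\Phi}\le C\eps\norm{e(u_0)}$. So
Theorem~\ref{thm:rate} gives $u_\eps\to u_0$ in $L^2(\Omega)$ when
$g\in L^2_\calR(\partial\Omega)$. These tractions are dense in
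$H^{-1/2}_\calR(\partial\Omega)$, and the linear maps $g\mapsto u_\eps-u_0$
are uniformly bounded from that space to $H^1(\Omega)$. Both convergences
follow for every $g$.
\end{proof}

\section{Global comparison and a Caccioppoli inequality}\label{sec:comp}

From now on $\partial\Omega\in C^{1,1}$. For $x\in\Omega$ and $\rho>0$, write
\[
 \Omega_\rho(x)=\Omega\cap B_\rho(x),\qquad
 [v]_{x,\rho}=\rho^{-d/2}\norm v_{\Omega_\rho(x)} .
\]
For $\eps\le r\le1$, the quantity to be estimated is
\begin{equation}\label{M}
 M(r)=\sup_{x\in\Omega}\,[\nabla u_\eps]_{x,r}.
\end{equation}
It is finite because $u_\eps\in H^1(\Omega)$. If $\rho\ge r$, the set
$\Omega_{(d+1)\rho}(x)$ contains every cell $Y_\eps^k\subset\Omega$ that
meets $B_\rho(x)$. It is covered by $C(\rho/r)^d$ balls of radius $r$ centered
in $\Omega$. So Proposition~\ref{prop:stress} gives
\begin{equation}\label{cover}
 [\nabla u_\eps]_{x,\rho}+[\hs]_{x,\rho}\le CM(r)
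 \qquad(x\in\Omega,\ \rho\ge r).
\end{equation}

\subsection{Classical estimates}\label{sec:classical}

We use three facts about elasticity with constant coefficients. The first is
$H^2$ regularity for the traction problem \cite[Theorem~4.18]{McL}. The other
two are consequences of the interior and boundary Schauder estimates
\cite{ADN}, \cite[Chapter~6]{Mor}.

\begin{enumerate}[label=(\alph*)]
\item Let $f\in L^2(\Omega;\R^d)$, and let $z\in H^1_\calR$ satisfy
$\int_\Omega\Ahom e(z):e(\varphi)=\int_\Omega f\cdot\varphi$ for all
$\varphi\in H^1_\calR$. Then $\norm z_{H^2}\le C\norm f$.

(Here $z$ solves the traction problem with body force $f$ and traction $-q$.
The rigid motion $q$ is determined by
$\int_{\partial\Omega}q\cdot q'=\int_\Omega f\cdot q'$ for all $q'\in\calR$,
so its coefficients are bounded by $C\norm f$.)

\item Let $A$ be $\Cc$ or $\Ahom$, let $x\in\Omega$, and let
$0<\rho\le2+2\diam\Omega$. Suppose that $v\in H^1(\Omega;\R^d)$ satisfies
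$\int_\Omega Ae(v):e(\varphi)=\int_{\partial\Omega}h\cdot\varphi$ for all
$\varphi\in H^1(\Omega;\R^d)$ supported in $B_\rho(x)$. Then
\begin{equation}\label{neu1}
 \norm{\nabla v}_{L^\infty(\Omega_{\rho/2}(x))}
 \le C\big([\nabla v]_{x,\rho}+\norm h_{C^{0,\sigma}(\partial\Omega)}\big).
\end{equation}
If $h=0$, then also
\begin{equation}\label{neu2}
 |v(y)-v(y')|\le C\,\frac{|y-y'|}{\rho}\,[v]_{x,\rho}
 \qquad\big(y,y'\in\Omega_{\rho/2}(x)\big).
\end{equation}

\item Let $B$ be a ball of radius $\delta_0/2$, and let $B'$ be the concentric
ball of half that radius. If $v\in H^1(B;\R^d)$ vanishes in $B\cap D$ and
$\diver\Cc e(v)=0$ in $B\setminus\overline D$, then
$\norm{\nabla v}_{L^\infty(B')}\le C\norm{\nabla v}_B$.
\end{enumerate}

We also need two elementary inequalities for $v\in H^1(\Omega)$:
\begin{equation}\label{elem}
 \inf_a\norm{v-a}_{\Omega_\rho(x)}\le C\rho\norm{\nabla v},
 \qquad
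 \norm v_{\calO_t}^2\le Ct\norm v\norm v_{H^1}.
\end{equation}
For the first, subtract the mean of $v$, extend to $H^1(\R^d)$, and apply
Poincar\'e's inequality in $B_\rho(x)$. The second is trivial unless $t$ is
small. In that case, integrate the one-dimensional bound
$\sup|v|^2\le C\norm v_{L^2}\norm v_{H^1}$ over the vertical segments of
finitely many boundary charts.

\subsection{Comparison with the homogenized solution}

Set
\[
 w=u_\eps-u_0\in H^1_\calR,\qquad \Xi=\Ahom e(u_\eps)-\hs .
\]
By \eqref{hom} and \eqref{equil},
\begin{equation}\label{weq}
 \int_\Omega\Ahom e(w):e(\varphi)=\int_\Omega\Xi:e(\varphi)
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\eps\le r\le1$, $\rho\ge r$ and $x\in\Omega$. If $H\in H^1(\Omega;\Sy)$
vanishes outside $B_{4\rho}(x)$, then
\[
 \Big|\int_\Omega\Xi:H\Big|\le C\rho^{d/2}M(r)\,\calE(H).
\]
\end{lemma}

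\begin{proof}
Take $\Phi,R_1,R_2$ from Lemma~\ref{lem:two}. By \eqref{phases},
\[
 e(u_\eps):\Sigma^\eps\Phi=\hs:P^\eps\Phi\qquad\text{a.e. in }\Omega ,
\]
because both sides vanish in $D_\eps$ and equal $\Cc e(u_\eps):P^\eps\Phi$
elsewhere. Identity \eqref{R2} with $\varphi=u_\eps$ gives
\[
 \int_\Omega\Ahom e(u_\eps):H
 =\int_\Omega e(u_\eps):\Sigma^\eps\Phi+\int_\Omega R_2:\nabla u_\eps .
\]
Identity \eqref{R1}, and \eqref{equil} with $\varphi=\eps\chi^\eps\Phi\in H^1_0$,
give
\[
 \int_\Omega\hs:H=\int_\Omega\hs:P^\eps\Phi+\int_\Omega\hs:R_1 .
\]
Subtracting, we obtain
$\int_\Omega\Xi:H=\int_\Omega(R_2:\nabla u_\eps-\hs:R_1)$. Since $R_1$ and
$R_2$ vanish outside $B_{5\rho}(x)$, the claim follows from \eqref{cover}.
\end{proof}

\begin{proposition}\label{prop:osc}
For $\eps\le r\le1$ and $x\in\Omega$,
\[
 \inf_{a\in\R^d}[w-a]_{x,2r}\le C(\eps r)^{1/2}M(r).
\]
\end{proposition}

\begin{proof}
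Write $M=M(r)$ and $\rho_j=2^{j+1}r$. Let $n\ge0$ be the first index with
$2\rho_n\ge\diam\Omega$, so that $\rho_j\le2+\diam\Omega$ for $j\le n$.
Choose $\theta_j\in C_c^\infty(B_{4\rho_j}(x);[0,1])$ equal to one on
$B_{2\rho_j}(x)$, with $|\nabla\theta_j|\le C/\rho_j$. Put $\zeta_0=\theta_0$
and $\zeta_j=\theta_j-\theta_{j-1}$ for $1\le j\le n$. These functions sum to
one on $\Omega$, and $\zeta_j=0$ in $B_{\rho_j}(x)$ for $j\ge1$. Let
$w_j\in H^1_\calR$ solve
\begin{equation}\label{wj}
 \int_\Omega\Ahom e(w_j):e(\varphi)=\int_\Omega\zeta_j\Xi:e(\varphi)
 \qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}
By \eqref{weq} and uniqueness, $w=\sum_{j=0}^nw_j$.

\emph{Step 1: each $w_j$ at its own scale.}
Fix $j$ and write $\rho=\rho_j$. Let $a_j$ be the mean of $w_j$ over
$\Omega_\rho(x)$, and let $f=(w_j-a_j)\mathbf 1_{\Omega_\rho(x)}$. Let $z$ be
the corresponding solution in (a). Since $f$ has integral zero, \eqref{korn}
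and \eqref{elem} give
\[
 \norm{\nabla z}^2\le C\int_\Omega f\cdot z\le C\rho\norm f\norm{\nabla z}.
\]
So $\norm{\nabla z}\le C\rho\norm f$, while $\norm z_{H^2}\le C\norm f$. The
field $H=\zeta_je(z)$ therefore satisfies $\norm H\le C\rho\norm f$ and
$\norm H_{H^1}\le C\norm f$. By \eqref{elem} and $\eps\le\rho$,
\[
 \calE(H)\le C(\eps\rho)^{1/2}\norm f .
\]
Test the equation for $z$ with $w_j$, and \eqref{wj} with $z$. Then
Lemma~\ref{lem:comm} gives
\[
 \norm f^2=\int_\Omega f\cdot w_j=\int_\Omega\Ahom e(z):e(w_j)
 =\int_\Omega\Xi:H\le C\rho^{d/2}M(\eps\rho)^{1/2}\norm f .
\]
That is,
\begin{equation}\label{own}
 [w_j-a_j]_{x,\rho_j}\le C(\eps\rho_j)^{1/2}M .
\end{equation}

\emph{Step 2: summation.}
For $j\ge1$, the source in \eqref{wj} vanishes in $B_{\rho_j}(x)$, and
$2r\le\rho_j/2$. Applying \eqref{neu2} to $w_j-a_j$, we get
\[
 \inf_a[w_j-a]_{x,2r}\le C\frac r{\rho_j}[w_j-a_j]_{x,\rho_j}
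 \le C2^{-j/2}(\eps r)^{1/2}M .
\]
For $j=0$, the same bound is \eqref{own}. Now sum over $j$.
\end{proof}

\subsection{The Caccioppoli inequality}

Since \eqref{equil} allows arbitrary test functions, an ordinary cutoff can be
used. Since $u_\eps$ and $u_0$ have the same traction, no boundary term
appears.

\begin{proposition}\label{prop:cacc}
Suppose that $L=\norm{\nabla u_0}_{L^\infty(\Omega)}<\infty$. Let
$\eps\le r\le1$, $x\in\Omega$, and $\omega=r^{-1}\inf_a[w-a]_{x,2r}$. Then
\[
 [\nabla u_\eps]_{x,r}^2\le C(M(r)+L)(\omega+L)+C\omega^2 .
\]
\end{proposition}

\begin{proof}
Write $M=M(r)$. Only $\nabla w$ and $\omega$ enter the claim, so we may
subtract a constant from $w$ and assume $[w]_{x,2r}=r\omega$. Choose
$\zeta\in C_c^\infty(B_{2r}(x);[0,1])$ equal to one on $B_r(x)$, with
$|\nabla\zeta|\le C/r$. By \eqref{hom} and \eqref{equil}, the field
$\tau=\hs-\Ahom e(u_0)$ is orthogonal to $e(\zeta^2w)$. With \eqref{cover},
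this gives
\[
 \int_\Omega\zeta^2\,\tau:e(w)
 =-2\int_\Omega\zeta\,\tau:(w\otimes\nabla\zeta)\le Cr^d(M+L)\,\omega .
\]
Since $\hs:e(u_\eps)=\Cc e(u_\eps):e(u_\eps)$ almost everywhere,
\[
 \tau:e(w)=\Cc e(u_\eps):e(u_\eps)-\hs:e(u_0)-\Ahom e(u_0):e(w).
\]
Hence $|e(w)|^2\le C\,\tau:e(w)+CL(|\hs|+|\nabla u_\eps|+L)$. Multiply by
$\zeta^2$, integrate, and use \eqref{cover} again:
\[
 \norm{\zeta e(w)}^2\le Cr^d(M+L)(\omega+L).
\]
The first inequality in \eqref{korn}, applied to $\zeta w$ on all of $\Omega$,
gives
\[
 \norm{\nabla w}_{\Omega_r(x)}^2\le C\norm{\zeta e(w)}^2+Cr^d\omega^2 .
\]
Finally, $|\nabla u_\eps|\le|\nabla w|+L$.
\end{proof}

\section{The Lipschitz estimate}\label{sec:lip}

\subsection{The large-scale estimate}

\begin{theorem}\label{thm:large}
Let $\partial\Omega\in C^{1,1}$ and $g\in H^{-1/2}_\calR(\partial\Omega)$.
Then, for $0<\eps\le1$,
\[
 M(\eps)\le C\norm{\nabla u_0}_{L^\infty(\Omega)} .
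\]
\end{theorem}

\begin{proof}
We may assume that $L=\norm{\nabla u_0}_{L^\infty(\Omega)}$ is finite. Let
$K\ge1$, suppose that $r=K\eps\le1$, and write $M=M(r)$. By
Proposition~\ref{prop:osc}, the number $\omega$ in
Proposition~\ref{prop:cacc} is at most $CK^{-1/2}M$ at every $x\in\Omega$.
Taking the supremum over $x$ gives
\[
 M^2\le C_1(M+L)(K^{-1/2}M+L),
\]
where $C_1\ge1$ does not depend on $K$. Fix $K=4C_1^2$. Then
$M^2\le\frac12M^2+CL(M+L)$. As $M$ is finite, $M\le CL$. Therefore
$M(\eps)\le K^{d/2}M\le CL$.

If instead $\eps>1/K$, test \eqref{micro} and \eqref{hom} with $u_\eps$. By
\eqref{korn}, $\norm{\nabla u_\eps}\le C\norm{e(u_0)}\le CL$, and so
$M(\eps)\le K^{d/2}\norm{\nabla u_\eps}\le CL$.
\end{proof}

\subsection{The microscopic scale}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Apply \eqref{neu1} to $u_0$ with $\rho=2+2\diam\Omega$. With the energy
estimate, this gives
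$\norm{\nabla u_0}_{L^\infty(\Omega)}\le C\norm g_{C^{0,\sigma}}$. By
Theorem~\ref{thm:large},
\[
 M(\eps)\le C\norm g_{C^{0,\sigma}} .
\]
Fix $x\in\Omega$ and put $\rho=\delta_0\eps/2$, so that
$[\nabla u_\eps]_{x,\rho}\le CM(\eps)$. It suffices to show that
\begin{equation}\label{last}
 \norm{\nabla u_\eps}_{L^\infty(\Omega_{\rho/2}(x))}
 \le C\big(M(\eps)+\norm g_{C^{0,\sigma}}\big).
\end{equation}

Suppose first that $B_\rho(x)$ meets no inclusion. Then every test function
supported in $B_\rho(x)$ is allowed in \eqref{micro}. So \eqref{last} follows
from \eqref{neu1} with $A=\Cc$ and $h=g$.

Suppose now that $B_\rho(x)$ meets $D_\eps^k$ for some $k\in J_\eps$. By the
choice of $\rho$, the ball lies in $Y_\eps^k\subset\Omega$. Since $D$ is
connected, $u_\eps$ coincides in $D_\eps^k$ with one rigid motion $q$. Its
gradient is constant, so \eqref{cover} gives
\[
 |\nabla q|=|D_\eps^k|^{-1/2}\norm{\nabla u_\eps}_{D_\eps^k}\le CM(\eps).
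\]
The field $u_\eps-q$ vanishes in $B_\rho(x)\cap D_\eps^k$ and solves the
Lam\'e system in $B_\rho(x)\setminus\overline{D_\eps^k}$. By (c), rescaled,
\[
 \norm{\nabla(u_\eps-q)}_{L^\infty(B_{\rho/2}(x))}
 \le C[\nabla(u_\eps-q)]_{x,\rho}\le CM(\eps).
\]
This proves \eqref{last} and the theorem.
\end{proof}

\end{document}
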